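# Bistable Belousov–Zhabotinsky wavefronts with arbitrary delay and diffusion ratio, and their basin of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Murray's model of the Belousov–Zhabotinsky (BZ) reaction in the bistable range $r>1$. The ratio $d\ge0$ of the diffusivities is arbitrary, and the bromide concentration is averaged over space and past time by an arbitrary probability measure $K$. We prove that there is exactly one wavefront up to translation. Under exponential moment conditions on $K$, which hold for every discrete delay, we determine all solutions that converge to the family of wavefronts. Such a solution converges to a single wavefront if and only if its initial data are integrable ahead of the front. For exponentially decaying data the convergence is exponential.

**Key words.** Bistable system, non-isolated equilibrium, delay, wavefront, global stability

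**AMS subject classifications.** 35C07, 35K57, 35B40, 35R10

## 1. Introduction

In Murray's description [14] of planar BZ waves, the concentrations $u$ of bromous acid and $w$ of bromide obey
$$u_t=D_uu_{xx}+u(1-u-w),\qquad w_t=D_ww_{xx}-buw. \tag{1.1}$$
Wu and Zou [20] delayed the variable $w$ in the first equation, and spatiotemporal averages of $w$ were considered in [10, 21]. Let $r$ be the bromide level ahead of the wave and let $D_u>0$. Setting $w=r(1-v)$, $d=D_w/D_u$ and rescaling $x$, we can write all these models as
$$u_t=u_{xx}+u(1-r-u+rK*v),\qquad v_t=dv_{xx}+bu(1-v), \tag{1.2}$$
$$(K*v)(t,x)=\int v(t-s,x-y)\,K(ds,dy).$$
Here $K$ is a Borel probability measure on $[0,\infty)\times\mathbb R$. The unit mass at $(h,0)$ gives a discrete delay $h$. Throughout, $r>1$, $b>0$ and $d\ge0$.

A *wavefront* is a solution $\Phi(x+ct)$ whose profile $\Phi=(\phi,\psi):\mathbb R\to[0,1]^2$ satisfies $\Phi(-\infty)=(0,0)$ and $\Phi(+\infty)=(1,1)$. Thus $\Phi$ is a classical solution of
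$$\phi''-c\phi'+\phi(1-r-\phi+rK_c\psi)=0,\qquad d\psi''-c\psi'+b\phi(1-\psi)=0, \tag{1.3}$$
where $K_c\psi(\xi)=\int\psi(\xi-cs-y)K(ds,dy)$. The main difficulty is that $(0,0)$ lies on the line of equilibria $u=0$.

In the local case without delay, wavefronts were found by Gibbs [7] for $d=0$ and by Kanel [12] for $d=1$. For $d=1$ and a discrete delay, Trofimchuk, Pinto and Trofimchuk [18] proved uniqueness of the speed. Hasík, Kopfová, Nábělková and Trofimchuk [11] then proved existence. Yue and Ou [21] obtained existence, uniqueness and the sign of the speed for nonlocal delayed interaction, again with $d=1$. Stability has been studied for V-shaped and pyramidal fronts of the local system with $d=1$; see [13, 15].

Our first result places no restriction on $d$ or $K$.

**Theorem 1.1.** *For every $r>1$, $b>0$, $d\ge0$ and every $K$, there is exactly one speed $c_\star$ for which (1.2) has a wavefront. The profile $\Phi$ is unique up to translation, $\phi'>0$, $\psi'>0$, and $c_\star\in(0,2)$.*

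Now let $U=(u,v)$ solve (1.2) with continuous initial data $u_0:\mathbb R\to[0,1]$ and $v_0:(-\infty,0]\times\mathbb R\to[0,1]$.

**Theorem 1.2.** *Assume that*
$$\int e^{-\nu_0y}K(ds,dy)<\infty\quad\text{for some }\nu_0>0. \tag{1.4}$$
*There is a function $m(t)$ such that*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}|U(t,x)-\Phi(x+m(t))|=0 \tag{1.5}$$
*if and only if*
$$\lim_{t\to\infty}\limsup_{x\to-\infty}(u+v)(t,x)=0,\qquad \lim_{t\to\infty}\liminf_{x\to+\infty}(u+v)(t,x)=2. \tag{1.6}$$
*In this case $m(t)/t\to c_\star$, and $a_\infty=\lim_{t\to\infty}(m(t)-c_\star t)$ exists in $(-\infty,+\infty]$.*

For example, (1.6) holds if $u_0$ and $v_0(0,\cdot)$ tend to $0$ at $-\infty$, however slowly, while $\liminf_{+\infty}u_0>0$ and $\liminf_{+\infty}v_0(0,\cdot)>1-1/r$. See Appendix B.

**Theorem 1.3.** *Assume (1.6) and*
$$\int e^{\nu_0(s+|y|)}K(ds,dy)<\infty\quad\text{for some }\nu_0>0. \tag{1.7}$$

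*(a) The limit $a_\infty$ is finite if and only if $\int_{-\infty}^0\big(u_0(x)+v_0(0,x)\big)dx<\infty$.*

*(b) If $u_0(x)+v_0(0,x)=O(e^{\nu_1x})$ at $-\infty$ for some $\nu_1>0$, then there are $C,\omega>0$ such that*
$$\sup_x|U(t,x)-\Phi(x+c_\star t+a_\infty)|\le Ce^{-\omega t},\qquad t\ge0.$$

For the delayed model of [11], conditions (1.4) and (1.7) hold automatically. As far as we know, Theorem 1.1 is new for delayed or nonlocal systems with $d\neq1$, and Theorems 1.2 and 1.3(a) are new even for the local system with $d=1$. Part (a) has no counterpart for non-degenerate bistable equations, where front-like data always select a single wave [5, 6]. Initial tails are known to affect propagation for scalar ignition equations [8]. We treat only planar solutions, and we have not decided whether (1.4) can be dropped.

Section 2 proves Theorem 1.1. Existence comes from a fixed point argument, without the regularisation used in [11]. Uniqueness comes from the sliding method [2], which was applied to this model in [18].

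Section 3 uses barriers of Fife–McLeod type [6], exponential weights as for pushed fronts [16], and Chen's squeezing technique [5]; see also [17, 19]. Two further steps deal with the degeneracy. Lemma 3.4 gives a dichotomy that does not depend on the distance between the barriers, and Lemma 3.5 separates the tail from the front. Section 4 proves Theorems 1.2 and 1.3. The barriers are verified in Appendix A.

## 2. Existence and uniqueness of the wavefront

Every wavefront has $\phi>0$, because a zero of $\phi$ would be a double zero of a solution of a linear equation. If $d>0$, Barbalat's lemma gives $\psi'(\pm\infty)=0$. Integrating the second equation of (1.3), we get
$$c=b\int_{\mathbb R}\phi(1-\psi)>0. \tag{2.1}$$

### 2.1. The two profile equations taken separately

The first equation is a forced KPP wave equation, whose solvability is known [1]. The second was solved for $\psi$, with $d=1$, in [10]. We include proofs because we need uniform estimates. Set $\lambda=1+\sqrt{1+r}$.

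**Lemma 2.1.** *Let $c>0$ and $\alpha\in C(\mathbb R,[1-r,1])$, with $\alpha(-\infty)=1-r$ and $\alpha(+\infty)=1$. Consider solutions $\phi:\mathbb R\to(0,1]$ of*
$$\phi''-c\phi'+\phi(\alpha-\phi)=0. \tag{2.2}$$

*(a) Every such solution satisfies $\phi<1$. If $\alpha\le0$ on $(-\infty,\xi_0]$, then $\phi'>c\phi$ there, so $\phi(\xi)\le e^{c(\xi-\xi_0)}$ on $\mathbb R$. Moreover,*
$$(1-c^2/4)\int e^{-c\xi/2}\phi\,d\xi\ge\int e^{-c\xi/2}\phi^2d\xi, \tag{2.3}$$
*and hence $c<2$.*

*(b) If $c<2$, $\alpha\in C^1$ and $\alpha'\ge0$, there is exactly one such solution. It satisfies $\phi(+\infty)=1$ and $0<\phi'\le\lambda\phi$. Also $\phi'\ge c\phi/4$ wherever $\phi\le c^2/250$.*

*Proof.* (a) The strong maximum principle gives $\phi<1$. The function $\phi'-c\phi$ is bounded, and its derivative is at least $\phi^2$ on $(-\infty,\xi_0]$. Hence $\phi$ and $\phi'$ vanish at $-\infty$, and $\phi'>c\phi$ on this half-line. It follows that $\phi,\phi'=O(e^{c\xi})$.

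The function $g=e^{-c\xi/2}\phi$ solves $g''=(c^2/4-\alpha+\phi)g$, and $g'(\pm\infty)=0$. Integration gives (2.3).

(b) Take $\omega>0$ with $c^2/4+\omega^2<1$. For large $\xi_1$ and small $\epsilon$, the function equal to $\epsilon e^{c(\xi-\xi_1)/2}\sin\omega(\xi-\xi_1)$ on $[\xi_1,\xi_1+\pi/\omega]$, and to zero elsewhere, is a sub-solution. Since $1$ is a super-solution, there is a positive solution between them.

Let $\phi_1,\phi_2$ correspond to $\alpha_1\le\alpha_2$. The function $\mathcal W=e^{-c\xi}(\phi_1'\phi_2-\phi_1\phi_2')$ vanishes at $\pm\infty$, and
$$\mathcal W'=e^{-c\xi}\phi_1\phi_2(\phi_1-\phi_2+\alpha_2-\alpha_1).$$
On a component of $\{\phi_1>\phi_2\}$, it would increase strictly from a non-negative value to a non-positive one. Thus $\phi_1\le\phi_2$. This proves uniqueness. Comparing $\alpha$ with its translates gives $\phi'\ge0$, whence $\phi(+\infty)=1$. The strong maximum principle for the differentiated equation gives $\phi'>0$.

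The function $\ell=\phi'/\phi>0$ satisfies
$$\ell'=-(\ell-c/2)^2+c^2/4-\alpha+\phi. \tag{2.4}$$
Thus $\ell'\le-\ell^2+2\ell+r$, and a value $\ell>\lambda$ would cause backward blow-up.

Finally, suppose that $\ell(\xi_2)<c/4$ and $\phi(\xi_2)\le c^2/250$. Since $\ell>c$ near $-\infty$, at some earlier point we have $\ell=c/2$ and $\ell'\le0$. By (2.4), $\alpha>c^2/4$ from that point on. On $[\xi_2,\xi_2+8/c]$, as long as $\ell\le c/4$, we have $\phi\le e^2c^2/250<c^2/32$, and so $\ell'\le-c^2/32$. This forces $\ell(\xi_2+8/c)<0$, a contradiction. ∎

Put $G_c(\xi)=\min\{1,e^{c\xi/d}\}$ if $d>0$, and $G_c=\mathbf 1_{[0,\infty)}$ if $d=0$. Then $G_c/c$ is a fundamental solution of $-d\partial^2+c\partial$.

**Lemma 2.2.** *Let $c>0$. Let $\phi\in C(\mathbb R,(0,1])$ be integrable at $-\infty$, with $\liminf_{+\infty}\phi>0$.*

*(a) Suppose that $Q(\pm\infty)=0$ and $-dQ''+cQ'+b\phi Q\le f$, where $f\ge0$ is continuous and integrable. Then $Q\le c^{-1}\int f$.*

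*(b) The second equation of (1.3) has exactly one solution $\psi=\Psi[c,\phi]$ with values in $[0,1]$ and $\psi(-\infty)=0$. It satisfies $\psi(+\infty)=1$, (2.1), and*
$$\psi=\tfrac bc\,G_c*\big(\phi(1-\psi)\big),\qquad 0<\psi'\le b/c. \tag{2.5}$$

*Proof.* (a) The function $Q-c^{-1}G_c*f$ cannot have a positive maximum.

(b) For $d=0$ the equation is solved explicitly. For $d>0$, use the sub-solution $0$ and the super-solution $\min\{1,\frac bcG_c*\phi\}$. Any solution as in the statement has $\psi<1$, by uniqueness for the initial value problem, and
$$\psi'(\xi)=\frac bd\int_\xi^\infty e^{c(\xi-\zeta)/d}\phi(\zeta)(1-\psi(\zeta))\,d\zeta. \tag{2.6}$$
This gives (2.5). Letting $\xi\to+\infty$, we see that $\phi(1-\psi)$ is integrable. Hence $\psi(+\infty)=1$ and (2.1) holds. Uniqueness follows from (a). ∎

### 2.2. Bounds for the speed and existence

We allow an extra shift $\sigma$ in the coupling and show that its sign controls the speed.

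**Lemma 2.3.** *There are $0<c_0<1<c_1<2$ with the following property. Let $c\in(0,2)$ and $\psi=\Psi[c,\phi]$, and let $\phi$ solve (2.2) with $\alpha=1-r+rK_c\psi(\cdot+\sigma)$. Then $\sigma\ge0$ implies $c>c_0$, and $\sigma\le0$ implies $c<c_1$.*

*Proof.* Let $\sigma\ge0$ and $c\le1$. Translate so that $1-\psi(0)=1/(8r)$, and choose $R$ with $K\{s+|y|>R\}\le1/(8r)$. Then $\alpha\ge3/4$ on $[R,\infty)$. There, (2.4) gives $\ell'\le-1/4$ as long as $\phi\le1/4$. Since $0<\ell\le\lambda$, we get $\phi(R+4\lambda)>1/4$. Integrating over $[-1,0]$ in (2.1), we obtain
$$c\ge\frac b{8r}\phi(-1)\ge\frac b{32r}e^{-\lambda(R+4\lambda+1)}.$$

Let $\sigma\le0$ and $c\ge1$. Translate so that $\phi(0)=1/250$. By Lemma 2.1(b) and (2.5),
$$\phi(\xi)\le\min\{1,e^{\xi/4}\},\qquad \psi\le b\,G_1*\min\{1,e^{\cdot/4}\}.$$
Also $K_c\psi(\xi+\sigma)\le\int\psi(\xi-y)K(ds,dy)$. Hence $\alpha\le0$ on $(-\infty,-R']$, where $R'>0$ depends only on $r,b,d,K$. So $\phi\le\min\{1,e^{c(\xi+R')}\}$, and (2.3) gives $4e^{R'}(1-c^2/4)\ge250^{-2}$. ∎

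Set $\rho=c_0^2/250$. Let $\mathcal M$ be the set of non-decreasing $\lambda$-Lipschitz functions $\phi:\mathbb R\to[0,1]$ such that
$$\rho e^{\lambda\xi}\le\phi(\xi)\le\rho e^{c_0\xi/4}\quad\text{for }\xi\le0.$$
This set is convex, and it is compact for locally uniform convergence.

Given $(c,\phi)\in[c_0,c_1]\times\mathcal M$, put $\psi=\Psi[c,\phi]$. Let $\hat\phi$ solve (2.2) with $\alpha=1-r+rK_c\psi$, and define $\sigma$ by $\hat\phi(\sigma)=\rho$. By Lemma 2.1(b), $\hat\phi(\cdot+\sigma)\in\mathcal M$. Define
$$\mathcal T(c,\phi)=\big(\Pi(c-\sigma),\ \hat\phi(\cdot+\sigma)\big),$$
where $\Pi$ is the nearest-point projection onto $[c_0,c_1]$.

The map $\mathcal T$ is continuous. Indeed, let $(c^{(n)},\phi_n)\to(c,\phi)$. By (2.5), the functions $\psi_n$ are equi-Lipschitz and uniformly small at $-\infty$. By uniqueness they converge to $\psi$. The monotone functions $\alpha_n$ then converge to $\alpha$ pointwise, hence uniformly. The sub-solutions in Lemma 2.1 can therefore be built with the same $\epsilon,\omega,\xi_1$ for all large $n$. So every limit point of $\hat\phi_n$ is a positive solution of (2.2), and thus equals $\hat\phi$. Since $\hat\phi'>0$, also $\sigma_n\to\sigma$.

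The Schauder–Tychonoff theorem gives a fixed point, to which Lemma 2.3 applies. If $\sigma>0$ there, then $c=c_0$; if $\sigma<0$, then $c=c_1$. Both are excluded, so $\sigma=0$. We have found a wavefront $\Phi_\star$ with $\Phi_\star'>0$ and speed $c_\star\in(0,2)$.

### 2.3. Uniqueness

Let $\Phi$ be any wavefront, with speed $c$. Since $\Phi_\star$ is increasing, it is a super-solution of (1.3) at speed $c$ if $c\ge c_\star$, and a sub-solution if $c\le c_\star$. The inequality in the first equation is strict if $c\ne c_\star$.

Label the two profiles accordingly as a sub-solution $\underline\Phi$ and a super-solution $\overline\Phi$. In both cases $\underline\phi\le Ae^{c\xi}$ for some $A$, by Lemma 2.1(a). Put $\overline\Phi^\tau=\overline\Phi(\cdot+\tau)$, $(P,Q)=\underline\Phi-\overline\Phi^\tau$ and $\gamma=(r-1)/2$. Then
$$-P''+cP'\le\big(1-r+rK_c\underline\psi-\underline\phi-\overline\phi^\tau\big)P+r\overline\phi^\tau K_cQ, \tag{2.7}$$
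$$-dQ''+cQ'+b\underline\phi\,Q\le b(1-\overline\psi^\tau)P. \tag{2.8}$$

**Claim.** *For each $\tau_0$ there is $R$ such that, if $\tau\ge\tau_0$ and $P\le0$ on $[-R,R]$, then $P,Q\le0$ on $\mathbb R$.*

Let $q=\sup Q_+$ and take $R$ large. At points where $P>0$, the right side of (2.7) is at most $-\gamma P+rAqe^{c\xi}$ if $\xi\le-R$, and at most $-P/2+rq$ if $\xi\ge R$. The maximum principle gives $P\le rAqe^{c\xi}/\gamma$ on the left half-line and $P\le2rq$ on the right one. By (2.8) and Lemma 2.2(a),
$$q\le\frac{bq}c\Big(\frac{rA}{\gamma c}e^{-cR}+2r\int_{R+\tau_0}^\infty(1-\overline\psi)\Big).$$
The integral converges by (2.1). For large $R$ the right side is at most $q/2$. So $q=0$, and the claim follows.

Since $\underline\phi<1$, the claim gives $\underline\Phi\le\overline\Phi^\tau$ for large $\tau$. This inequality fails as $\tau\to-\infty$, so there is a least $\tau_*$ for which it holds. If $P<0$ everywhere at $\tau=\tau_*$, the claim allows us to decrease $\tau_*$. Hence $P$ has a zero, and $P\equiv0$ by (2.7) and the strong maximum principle.

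Thus (2.7) is not strict, so $c=c_\star$. Lemma 2.2(b) gives $Q\equiv0$. Theorem 1.1 is proved. ∎

## 3. Solutions near the family of wavefronts

### 3.1. Notation and barriers

From now on (1.4) holds, $c=c_\star$, $\xi=x+ct$, and the profile $\Phi$ is fixed.

By the usual contraction argument, (1.2) has a unique global mild solution with values in $[0,1]^2$. For $t\ge1$, the component $u$ is uniformly continuous in $(t,x)$, and $v$ is uniformly continuous in $t$. The moduli of continuity do not depend on the data. A *forced solution* is a pair with values in $[0,1]^2$ that solves (1.2) with a bounded continuous term $f\ge0$ added to the first equation.

The *state* of $U$ at time $t$ consists of $u(t,\cdot)$ and of $v$ on $(-\infty,t]\times\mathbb R$. Differential inequalities are understood in the sense of distributions. For two solutions, Kato's inequality shows that $(p,q)=(U-\tilde U)_+$ satisfies
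$$p_t-p_{xx}\le p+rK*q,\qquad q_t-dq_{xx}\le bp. \tag{3.1}$$
Iterating Duhamel's formula shows that bounded non-negative solutions of (3.1) with zero initial state vanish. This is the comparison principle.

Let $S_D(t)$ be the heat semigroup with diffusivity $D$, where $S_0(t)$ is the identity. Put
$$\mathcal V(t)=S_d(t)v_0(0,\cdot)+b\int_0^tS_d(t-s)u(s)\,ds.$$
The equations give
$$e^{-rt}S_1(t)u_0\le u(t)\le e^tS_1(t)u_0,\qquad e^{-bt}\mathcal V(t)\le v(t)\le\mathcal V(t). \tag{3.2}$$

Fix $\nu>0$ with $(1+d)\nu\le c/4$ and $6\nu\le\nu_0$. Set
$$\beta=c\nu/6,\qquad \hat K=\int\max\{1,e^{-\nu y}\}K(ds,dy).$$
Unless stated otherwise, constants $C$ do not depend on the solution. Lemma 2.1 and (2.6), or the equation for $\psi$ if $d=0$, give
$$0<\Phi(z),\ \Phi'(z)\le C\min\{1,e^{2\nu z}\}. \tag{3.3}$$
Choose a smooth monotone function $k$ equal to $\min\{1,2\beta/b\}$ for $z\le-1$ and to $r\hat K$ for $z\ge1$. Define the weight
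$$E(z)=\big(k(z)e^{\nu z},\,e^{\nu z}\big).$$

For $a,\delta\in\mathbb R$, the state $\Phi^a+\delta E^a$ *at time $t$* is defined by its components
$$\phi(x+ct+a)+\delta E_1(x+ct+a),\qquad \psi(x+ct'+a)+\delta e^{\nu(x+ct+a)}\quad(t'\le t).$$
Note that the weight in the history is frozen at time $t$. An inequality "at time $t$" is a pointwise inequality between states. For $|a-a'|\le1$, (3.3) gives
$$|\Phi^a-\Phi^{a'}|\le C|a-a'|E^a,\qquad E^{a'}\le(1+C|a-a'|)E^a. \tag{3.4}$$

The next two lemmas are proved in Appendix A. In both, the lower estimate also holds for forced solutions.

**Lemma 3.1.** *There are $\kappa\ge1$ and $\delta_0>0$, with $\kappa\delta_0\le c/4$, such that the following holds for either sign. Suppose that $0\le\delta\le\delta_0$ and*
$$\pm(U-\Phi^a)\le\delta E^a \tag{3.5}$$
*at time $t_0$. Then (3.5) holds at every time $t\ge t_0$ with $(a,\delta)$ replaced by*
$$a(t)=a\pm\kappa(\delta-\delta(t)),\qquad \delta(t)=\delta e^{-\beta(t-t_0)}.$$

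Let $u^\pm(t,\cdot)$ denote the first component of the barrier $\Phi^{a(t)}\pm\delta(t)E^{a(t)}$. The quantity $\pm a+\kappa\delta$ is conserved in Lemma 3.1. It can be reduced when the solution stays away from the barrier.

**Lemma 3.2.** *For each $L\ge1$ there are $T\ge L$, $\eta\in(0,1/5]$ and $\delta_1\in(0,\delta_0]$, with $e^{-\beta T}\le1/2$, such that the following holds. In Lemma 3.1, let $\delta\le\delta_1$ and*
$$J=\int_{t_0}^{t_0+L}\!\!\int_{|\xi+a|\le L}\big(|u^\pm-u|+f\big)\,dx\,dt,\qquad 0\le\tau\le\eta\min\{1,J\}.$$
*Then (3.5) holds at time $t_0+T$ with $(a,\delta)$ replaced by*
$$a'=a(t_0+T)\mp\tau,\qquad\delta'=\delta e^{-\beta T}+\tau/(2\kappa)\le\delta_1.$$
*In particular, $\pm a'+\kappa\delta'=\pm a+\kappa\delta-\tau/2$.*

### 3.2. Contraction and a dichotomy

**Lemma 3.3.** *There are $\Lambda_*\in(0,\delta_0]$ and $T_0\ge1$ with the following property. Suppose that $|U-\Phi^a|\le\Lambda E^a$ at time $t_0$, where $\Lambda\le\Lambda_*$. Then $|U-\Phi^{a'}|\le\frac14\Lambda E^{a'}$ at time $t_0+T_0$, for some $a'$ with $|a'-a|\le\kappa\Lambda$.*

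*Proof.* Take $L=1$ in Lemma 3.2 and set $\Lambda_*=\delta_1$. Say that an interval $[A^-,A^+]$ of length $\omega$ *traps* $U$ at a given time if (3.5) holds for both signs, with pairs $(a^\pm,\delta^\pm)$ satisfying
$$a^\pm\pm\kappa\delta^\pm=A^\pm,\qquad \delta^\pm\le\min\{\delta_1,\omega/(4\kappa)\}.$$
By Lemma 3.1, the interval $[a-\kappa\Lambda,a+\kappa\Lambda]$ traps $U$ at time $t_0+\beta^{-1}\ln2$.

Suppose that a subinterval of length $\omega$ traps $U$. The phases of the two barriers then differ by at least $\omega/2$. So $u^+-u^-\ge\omega/C$ on the strip $|\xi+a|\le1/2$, and one of the two numbers $J$ is at least $\omega/(2C)$.

On that side, apply Lemma 3.2 with $\tau=\eta'\omega$, where $\eta'\in(0,1/5]$ is a suitable fixed number. On the other side, apply Lemma 3.1. Since
$$\frac{\omega}{8\kappa}+\frac{\eta'\omega}{2\kappa}\le\frac{(1-\eta'/2)\omega}{4\kappa},$$
a subinterval of length $(1-\eta'/2)\omega$ traps $U$ after time $T$.

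After $N$ steps, (3.4) gives $|U-\Phi^{a'}|\le C(1-\eta'/2)^N\Lambda E^{a'}$ for any $a'$ in the last interval. It remains to fix a large $N$. ∎

The next lemma assumes no lower bound on $U$.

**Lemma 3.4.** *There are $\delta_*\in(0,\delta_0]$ and $\tau_*,L_*,T_*>0$ such that, if $U\le\Phi^a+\delta_*E^a$ at time $t_0$, then one of the following holds:*

*(A) $|U-\Phi^a|\le\frac12\Lambda_*E^a$ at time $t_0+L_*$;*

*(B) $U\le\Phi^{a'}+\frac12\delta_*E^{a'}$ at time $t_0+T_*$, for some $a'\in[a-1,a-\tau_*]$.*

*Proof.* Let $t_0=a=0$ and $L\ge2$, and define $J$ using the upper barrier. By equicontinuity there is $J_L\in(0,1]$, independent of $U$ and $\delta_*$, such that $J\le J_L$ implies $u^+-u\le e^{-2\nu L}$ for $1\le t\le L$, $|\xi|\le L$.

Suppose that $J\le J_L$. Since $\phi(\xi)\le u^+$, and by (3.3) for $|\xi|>L$, we have
$$\phi(\xi)-u\le Ce^{-\nu L}e^{\nu\xi}\quad\text{on }[1,L]\times\mathbb R.$$
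The function $q=(\psi(\xi)-v)_+$ satisfies $q\le Ce^{\nu\xi}$ at all times, and $q_t-dq_{xx}\le b(\phi-u)_+$. Because $c\nu-d\nu^2\ge\beta$, it follows that
$$q\le C(e^{-\beta t}+e^{-\nu L})e^{\nu\xi}\le Ce^{-\beta L}e^{\nu(x+cL)},\qquad t\le L.$$
So $U\ge\Phi^0-Ce^{-\beta L}E^0$ at time $L$, with $C$ independent of $L$. Fix $L=L_*$ such that $Ce^{-\beta L}\le\Lambda_*/2$. Lemma 3.1 and (3.4) also give $U\le\Phi^0+C\delta_*E^0$. Hence (A) holds if $\delta_*$ is small.

Suppose now that $J>J_L$. Put $\tau=\eta J_L$ and require $\delta_*\le\min\{\delta_1,\tau/(4\kappa)\}$. Lemma 3.2 yields a pair with $a'\ge-\tau$ and $a'+\kappa\delta'\le-\tau/4$. Apply Lemma 3.1 for a further time $\beta^{-1}\ln(2\delta_1/\delta_*)$. We obtain (B) with $\tau_*=\tau/4$. ∎

### 3.3. Separating the tail

Recall that $\gamma=(r-1)/2$, and let $0<\epsilon\le\gamma/r$. An *$\epsilon$-tail* starting at $t_0$ is a pair $V=(u^\circ,v^\circ)\ge0$, with Borel history $v^\circ\le1$, such that for $t\ge t_0$
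$$u^\circ_t=u^\circ_{xx}-\gamma u^\circ,\qquad v^\circ_t=dv^\circ_{xx}+bu^\circ,\qquad u^\circ,\ v^\circ,\ K*v^\circ\le\epsilon. \tag{3.6}$$

**Lemma 3.5.** *Let $V$ be an $\epsilon$-tail, $t_1\ge t_0$ and $\delta\le\delta_0$. Let $U,Y$ be solutions such that $Y\le U\le Y+V$ and $Y\le\Phi^a+\delta E^a$ at time $t_1$. Then, at all times in $[t_1,t_1+T]$,*
$$Y\le U\le Y+V+C_T(\epsilon\delta+F)E^a,$$
*where*
$$F=\sup_{t_1\le t\le t_1+T}\Big(\sup_xu^\circ+\int e^{-\nu|\xi+a|}K*v^\circ\,dx\Big)\le C\epsilon.$$

*Proof.* The comparison principle gives $Y\le U$. Write $Y=(\tilde u,\tilde v)$ and $(p,q)=(U-Y-V)_+$. The difference of the first reaction terms is
$$(u-\tilde u)(1-r-u-\tilde u+rK*v)+r\tilde u\,K*(v-\tilde v).$$
Use $v\le\tilde v+q+v^\circ$ and $1-r+rK*v^\circ\le-\gamma$. We obtain
$$p_t-p_{xx}\le p+2rK*q+r\tilde u\,K*v^\circ+ru^\circ K*\tilde v,\qquad q_t-dq_{xx}\le bp,$$
with zero state at $t_1$.

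Put $z=\xi+a$. By Lemma 3.1 and (3.3), $\tilde u\le C(e^{-\nu|z|}+\delta)e^{\nu z}$ and $K*\tilde v\le Ce^{\nu z}$. The two source terms are therefore bounded by
$$Ce^{\nu z}\big(\epsilon\delta+\sup_xu^\circ+e^{-\nu|z|}K*v^\circ\big).$$
Work with the weight $e^{-\nu z}$. The heat semigroups and the operator $K*$ are bounded in the weighted supremum norm. Moreover, $S_1(t)$ maps weighted $L^1$ to weighted $L^\infty$ with norm at most $C_Tt^{-1/2}$. Iterating Duhamel's formula gives $p,q\le C_T(\epsilon\delta+F)e^{\nu z}$. ∎

## 4. Proofs of Theorems 1.2 and 1.3

### 4.1. Proof of Theorem 1.2

Clearly (1.5) implies (1.6). Assume (1.6). By uniform continuity in $t$, the bounds it provides for large $|x|$ hold uniformly on late time intervals of any given length.

**Claim 1.** *There are $t_-,a_-$ such that $U\ge\Phi^a-\delta_0E^a$ at time $t_-$ for all $a\le a_-$.*

By (3.3), the state $\Phi^a-\delta_0E^a$ at time $t$ is positive only on a fixed bounded set in the variables $(t'-t,\,x+ct+a)$. On this set it is bounded away from $1$. The claim follows from the second condition in (1.6).

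Now fix a small $\epsilon>0$ and put $\epsilon'=\epsilon/(2+b/\gamma)$. Choose $H$ with $K\{s>H\}\le\epsilon'$. Then choose $t_0\ge t_-$ and $X$ such that $u,v\le\epsilon'$ on $[t_0-H,t_0]\times(-\infty,-X]$. Set
$$u^\circ(t_0)=\min\{u(t_0),\epsilon'\},\qquad v^\circ=\min\{v,\epsilon'\}\ \text{ for }t_0-H\le t\le t_0,\qquad v^\circ=v\ \text{ for }t<t_0-H.$$
Continue $V$ by the equations in (3.6). This is an $\epsilon$-tail, and
$$U\le V+\delta_*E^a\quad\text{at time }t_0,\text{ for large }a. \tag{4.1}$$
Claims 2 and 3 use only these two properties of $V$.

**Claim 2.** *If $\epsilon$ is small, there are $t_1\ge t_0$, times $t_n=t_1+(n-1)T_0$, and numbers $a_n\in\mathbb R$, $\Lambda_n\le\Lambda_*$, such that*
$$\Phi^{a_n}-\Lambda_nE^{a_n}\le U\le\Phi^{a_n}+\Lambda_nE^{a_n}+V\quad\text{at time }t_n, \tag{4.2}$$
$$|a_{n+1}-a_n|\le\kappa\Lambda_n,\qquad\Lambda_{n+1}=\tfrac12\Lambda_n+CF_n. \tag{4.3}$$
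*Here $F_n\le C\epsilon$ is the number $F$ for the phase $a_n$ and the interval $[t_n,t_{n+1}]$. The constants do not depend on $\epsilon$.*

Suppose that $U\le\Phi^a+\delta_*E^a+V$ at some time; by (4.1), this holds at $t_0$. Let $Y$ be the solution starting at that time from the state $\min\{U,\Phi^a+\delta_*E^a\}$. Apply Lemma 3.4 to $Y$, and then Lemma 3.5.

For small $\epsilon$, alternative (A) yields (4.2) with $\Lambda_1=\Lambda_*$. Alternative (B) reproduces our assumption, at a time later by $T_*$, with $a$ decreased by at least $\tau_*$.

Alternative (B) cannot recur forever. Otherwise, along a sequence of times, $u\le\epsilon+o(1)$ at every fixed $\xi$. But Claim 1 and Lemma 3.1 give $\liminf_{t\to\infty}u\ge\phi(\xi+a_--1)$, which exceeds $\epsilon$ for large $\xi$. This provides $t_1$ and $a_1$.

Given (4.2), start $Y$ at $t_n$ from $\min\{U,\Phi^{a_n}+\Lambda_nE^{a_n}\}$. Lemmas 3.3 and 3.5 give (4.2) at $t_{n+1}$ with the constant $\frac14\Lambda_n+C(\epsilon\Lambda_n+F_n)$. For small $\epsilon$, this proves (4.3) and $\Lambda_{n+1}\le\Lambda_*$. The claim is proved.

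By (4.3), $\limsup\Lambda_n\le C\epsilon$. Lemmas 3.1 and 3.5 also give, for $t\in[t_n,t_{n+1}]$ and $z=\xi+a_n$,
$$|U(t,x)-\Phi(z)|\le C\Lambda_{n+1}e^{\nu z}+V(t,x). \tag{4.4}$$
It remains to control the region far behind the front.

**Claim 3.** *If $t\ge t_j$ and $\xi+a_j\ge z_0+1$, then*
$$U(t,x)\ge\Phi(z_0)-e^{\nu z_0}\big(Ce^{-\beta(t-t_j)}+C'e^{-\beta t}\big), \tag{4.5}$$
*where $C'$ may depend on $U$ and $\epsilon$.*

If $\xi+a_-\ge z_0+1$, apply Lemma 3.1 from time $t_-$, with the phase $a\le a_-$ for which $\xi+a=z_0+1$. Otherwise, let $i\le j$ be the first index with $\xi+a_i\ge z_0+1$, and apply Lemma 3.1 from time $t_i$. We have $\xi+a_i\le z_0+2$ if $i>1$, and $\xi+a_1\le z_0+1+|a_1-a_-|$ if $i=1$. Each case gives (4.5).

Given $\theta>0$, choose $z_0$ with $\Phi(z_0)\ge1-\theta$, and then $N$ with $Ce^{\nu z_0-\beta NT_0}\le\theta$. If $\epsilon$ is small, then $|a_n-a_{n-N}|\le1$ for large $n$. Use (4.4) for $z\le z_0+2$, and (4.5) with $j=n-N$ for $z\ge z_0+2$. For large $n$ and $t\in[t_n,t_{n+1}]$, we get $|U(t,x)-\Phi(z)|\le3\theta$ on $\mathbb R$. Since $\theta$ is arbitrary, (1.5) follows.

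Comparing (1.5) with (4.4) at $z=0$ gives
$$\limsup_{n\to\infty}\ \sup_{t_n\le t\le t_{n+1}}|m(t)-ct-a_n|\le C\epsilon. \tag{4.6}$$
With (4.3), and since $\epsilon$ is arbitrary, this gives $m(t)/t\to c$.

Finally, by Lemma 3.1,
$$U\ge\Phi^a-\delta E^a\ \text{ at some time},\ \ \delta\le\delta_0\quad\Longrightarrow\quad\liminf_{t\to\infty}(m(t)-ct)\ge a-\kappa\delta. \tag{4.7}$$
Apply this to (4.2) and use (4.6). We obtain $\liminf(m-ct)>-\infty$ and $\liminf(m-ct)\ge\limsup(m-ct)-C\epsilon$. Hence $a_\infty$ exists. ∎

### 4.2. Proof of Theorem 1.3

Fix a small $\epsilon$ and keep the preceding notation. Constants may now depend on $U$ and $\epsilon$. By (3.2), for any $t>0$, the function $v(t,\cdot)$ is integrable at $-\infty$ if and only if $u_0+v_0(0,\cdot)$ is. In that case $u(t,\cdot)$ is integrable at $-\infty$ too.

**Integrable data give a finite phase.** Let $\mu(t)$ interpolate linearly the values $\mu(t_n)=ct_n+a_n$, with slope $c$ before $t_1$. Then $|\mu'-c|\le c/4$.

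Put $\Gamma(z)=(1+e^{\nu z})^{-1}$ and $\chi=\Gamma(1-\Gamma)$. Then
$$\Gamma'=-\nu\chi,\qquad|\chi'|\le\nu\chi,\qquad|\chi''|\le\nu^2\chi,\qquad \tfrac14e^{-\nu|z|}\le\chi\le e^{-\nu|z|}.$$
With $W=v^\circ+(b/\gamma)u^\circ$, define for $t\ge t_0$
$$I(t)=\int\Gamma(x+\mu(t))W\,dx<\infty,\qquad g(t)=\int\chi(x+\mu(t))W\,dx.$$
Since $W_t=dv^\circ_{xx}+(b/\gamma)u^\circ_{xx}$, integration by parts gives
$$I'\le-\tfrac12c\nu g,\qquad|g'|\le3\nu g.$$
The first inequality shows that $g$ is integrable. The second then gives $\sum g(t_n)<\infty$.

For $t\in[t_n,t_{n+1}]$ and $0\le s\le t-t_0$, we have
$$\int e^{-\nu|\xi+a_n|}v^\circ(t-s,x-y)\,dx\le Ce^{\nu(|y|+3s)}g(t-s)\le Ce^{\nu(|y|+6s)}g(t).$$
For larger $s$ the integral is bounded. By (1.7),
$$F_n\le C\big(g(t_n)+e^{-\gamma t_n}+e^{-\nu_0t_n}\big).$$
So $\sum F_n<\infty$. By (4.3), $\sum\Lambda_n<\infty$ and $a_n$ converges. By (4.6), $a_\infty$ is finite.

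**A finite phase requires integrable data.** Let $a_\infty<\infty$. Then $a_n$ is bounded, and (4.4) gives
$$u\le C_1e^{\nu\xi}+e^{-\gamma(t-t_0)},\qquad t\ge t_1. \tag{4.8}$$
Put $A=2bC_1/(c\nu)$ and choose $R\ge1$ with $Ae^{-\nu R}\le1$. Take $X\ge R+ct_1$ so large that the state $\Phi^{a_1}-\Lambda_*E^{a_1}$ at time $t_1$ is negative for $x\le-X$.

Let $\zeta:\mathbb R\to[0,1]$ be continuous, with compact support in $(-\infty,-X)$. No constant below depends on $\zeta$. Define
$$\varrho=\zeta(x)v\ \text{ for }t\le t_1,\qquad \varrho_t=d\varrho_{xx}-bu\varrho\ \text{ for }t>t_1.$$
Then $\tilde U=(u,v-\varrho)\le U$ is a forced solution with $f=ru\,K*\varrho$. Also $\tilde U\ge\Phi^{a_1}-\Lambda_*E^{a_1}$ at time $t_1$.

We first show that
$$\int_{t_1}^\infty\!\!\int_{|\xi|\le R}\varrho\,dx\,dt\le C. \tag{4.9}$$
When Lemmas 3.1 and 3.2 are applied repeatedly to this lower bound for $\tilde U$, the quantity $a-\kappa\delta$ never decreases. By (4.7), it stays in $[a_1-1,a_\infty]$. Thus $|a|\le B:=|a_1|+|a_\infty|+1$ throughout.

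Choose $N$ with $K\{s+|y|\le N\}\ge1/2$, and take $L=R+2N+B$ in Lemma 3.2. Let $s_0\ge t_1$ be so large that $\Lambda_*e^{-\beta(s_0-t_1)}\le\delta_1$, and that $u\ge1/C$ for $t\ge s_0$, $|\xi|\le L$.

For any $s_1\ge s_0$, apply Lemma 3.2 at the times $s_1+jT$, $j\ge0$, with
$$\tau_j=\eta\min\{1,J_j\},\qquad J_j=\int_{s_1+jT}^{s_1+jT+1}\!\!\int_{|\xi|\le R+2N}f\,dx\,dt\le2rL.$$
Each step increases $a-\kappa\delta$ by $\tau_j/2$. Hence $\sum_jJ_j\le C$. Summing over $s_1=s_0,s_0+1,\dots,s_0+\lceil T\rceil$, we get
$$C\ge\int_{s_0}^\infty\!\!\int_{|\xi|\le R+2N}K*\varrho\,dx\,dt\ge\frac12\int_{s_0}^\infty\!\!\int_{|\xi|\le R}\varrho\,dx\,dt.$$
Since $\varrho\le1$, this proves (4.9).

Now choose a smooth function $\Theta\ge0$ equal to $1+Ae^{\nu\xi}$ for $\xi\le-R$ and to $0$ for $\xi\ge0$. For $\xi\le-R$ we have $c\Theta'+d\Theta''\ge bC_1e^{\nu\xi}\Theta$. By (4.8), the function $M(t)=\int\Theta(\xi)\varrho\,dx$ satisfies
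$$M'\ge-C\int_{|\xi|\le R}\varrho\,dx-be^{-\gamma(t-t_0)}M.$$
Moreover, $M(t)\to0$, because $\varrho(t)\le S_d(t-t_1)\zeta$ and $\Theta(\xi)=0$ for $x\ge-ct$. Integrating and using (4.9), we find that
$$\int\zeta(x)v(t_1,x)\,dx\le M(t_1)\le C.$$
Let $\zeta$ increase to $1$ on $(-\infty,-X)$. Then $v(t_1,\cdot)$ is integrable at $-\infty$, and (a) follows.

**Exponential convergence.** Take $\nu\le\nu_1$ from the start. Use the tail given by $u^\circ=0$, $v^\circ=v_0$ for $t<0$, and $v^\circ=0$ for $t\ge0$. For large $t_0$ it is an $\epsilon$-tail, and (4.1) follows from (3.2).

Now $F_n\le CK\{s>t_n\}\le Ce^{-\nu_0t_n}$. By (4.3), (4.4) and (3.4), there is $\omega_1\in(0,\beta)$ such that
$$|U(t,x)-\Phi(\xi+a_\infty)|\le Ce^{-\omega_1t+\nu\xi},\qquad t\ge t_1. \tag{4.10}$$

The functions $w=1-\psi$ and $p=1-\phi$ solve
$$-dw''+cw'+b\phi w=0,\qquad -p''+cp'+\phi p=r\phi K_cw.$$
On a half-line where $\phi\ge1/2$, compare them in turn with $Ce^{-\omega_2\xi}$, for a small $\omega_2>0$. By (1.7), this gives $1-\Phi(\xi)\le Ce^{-\omega_2\xi}$.

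Put $z_0=\omega_1t/(2\nu)$. Use (4.10) where $\xi+a_1\le z_0+1$, and (4.5) with $j=1$ elsewhere. This proves (b). ∎

## Appendix A. Construction of sub- and super-solutions

*Proof of Lemma 3.1.* Assume for now that $\kappa\ge1$ and $\kappa\delta\le c/4$, so that $|a'(t)|\le c/4$. For $t\ge t_0$, put
$$z=\xi+a(t),\qquad(P,Q)=\delta(t)E(z),\qquad U^\pm=\Phi(z)\pm(P,Q).$$
For $t\le t_0$, let $v^\pm$ be the history of the state $\Phi^a\pm\delta E^a$.

The functions $\psi$, $\pm a(t)$ and $\delta(t)e^{\nu(ct+a(t))}$ are non-decreasing. Therefore
$$\pm\big(v^\pm(t',x)-\psi(x+ct'+a(t))\big)\le Q(t,x),\qquad t'\le t. \tag{A.1}$$
It thus suffices to prove that $\pm(U^\pm-U)\ge0$. By (A.1), we also have $\pm(K*v^\pm-K_c\psi(z))\le\hat KQ$.

Let $\alpha=1-r+rK_c\psi$. Substitution shows that $U^+$ is a super-solution, and that $U^-$ is a sub-solution, provided that
$$N_1:=\kappa\beta\delta(t)\phi'+P_t-P_{xx}-(\alpha-\phi)P-u^\pm(r\hat KQ-P)\ge0,$$
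$$N_2:=\kappa\beta\delta(t)\psi'+Q_t-dQ_{xx}-b(1-\psi)P\ge0.$$
For $U^-$, the first inequality is needed only where $u^->0$, and the second reaction term is taken to be $b(u^-)_+(1-v^-)$.

For $|z|\ge1$, our choice of $\nu$ and $\beta$ gives
$$P_t-P_{xx}\ge2\beta P,\qquad Q_t-dQ_{xx}\ge2\beta Q.$$
Choose $R$ large, independently of $\kappa$ and $\delta$, and consider three regions.

- For $z\ge R$, we have $P=r\hat KQ$, $\alpha-\phi\le2\beta$ and $br\hat K(1-\psi)\le2\beta$. So $N_1,N_2\ge0$.
- For $z\le-R$, we have $\alpha\le0$, $bP\le2\beta Q$ and $(\phi+P)r\hat KQ\le2\beta P$. Again $N_1,N_2\ge0$.
- For $|z|\le R$, all terms other than the first in each of $N_1,N_2$ are bounded by $C\delta(t)$, with $C$ independent of $\kappa$. Since $\Phi'>0$, we can fix $\kappa$ so that $N_1,N_2\ge0$.

Set $\delta_0=c/(4\kappa)$. The functions $(p,q)=(\pm(U-U^\pm))_+$ are bounded and have zero state at $t_0$. Where $p>0$ we have $u^\pm\in[0,1]$, and where $q>0$ we have $v^\pm\in[0,1]$. Hence they satisfy (3.1), and so they vanish. A term $f\ge0$ only strengthens the lower estimate. ∎

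*Proof of Lemma 3.2.* Let $t_0=a=0$. Take a large $R\ge L$, to be fixed below, and put $T=L+R+2$. Let $Z=\pm(U^\pm-U)\ge0$.

If $\delta_1$ is small, then on the box $0\le t\le T$, $|\xi|\le R+5$ we have $0<u^\pm<1$ and $1-v^\pm\ge\eta_0$, for some $\eta_0>0$. On this box,
$$(Z_1)_t-(Z_1)_{xx}+(r+1)Z_1\ge f,\qquad(Z_2)_t-d(Z_2)_{xx}+bZ_2\ge b\eta_0Z_1.$$
Positivity of the Dirichlet Green function, in the coordinates $(t,\xi)$, gives $Z_1\ge\eta_1J$ for $L+1\le t\le T$, $|\xi|\le R+4$. The second inequality then gives
$$Z_1,Z_2\ge\eta_2J\qquad\text{for }T-R\le t\le T,\ |\xi|\le R. \tag{A.2}$$
If $d=0$, this last step is an integration over a unit time interval, during which $\xi$ changes by $c<2$. The constants $\eta_1,\eta_2>0$ do not depend on $U$.

By (3.3),
$$|\Phi(\xi+a(T))-\Phi(\xi+a')|\le C\tau\min\{1,e^{2\nu\xi}\}.$$
On the set in (A.2), this difference is at most $Z$ if $\eta$ is small. At all other points with $t\le T$, it is at most $C\tau e^{-c\nu R/2}e^{\nu(x+cT)}$.

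Using (A.1) and (3.4), we obtain at time $T$
$$\pm(U-\Phi^{a'})\le\big(\delta(T)+C\tau(\delta_1+e^{-c\nu R/2})\big)E^{a'},$$
with $C$ independent of $R$. Choose first $R$, and then $\delta_1$, so that $e^{-\beta T}\le1/2$ and $C(\delta_1+e^{-c\nu R/2})\le1/(2\kappa)$. Finally, require $\eta\le\min\{1/5,\kappa\delta_1\}$. This ensures $\delta'\le\delta_1$. ∎

## Appendix B. Front-like initial data

We verify the example given after Theorem 1.2. The first condition in (1.6) follows from (3.2).

For the second, choose constants
$$0<\bar u_0<\liminf_{+\infty}u_0,\qquad 1-1/r<\bar v_0<\liminf_{+\infty}v_0(0,\cdot).$$
Let $\bar U(t)$ be the spatially homogeneous solution with these values at $t=0$ and with $\bar v=0$ for $t<0$. Since $\bar v$ is non-decreasing, $\liminf_{t\to\infty}K*\bar v>1-1/r$. Hence $\liminf_{t\to\infty}\bar u>0$. It follows that $\bar v\to1$, and then that $\bar u\to1$.

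The pair $(\bar U-U)_+$ satisfies (3.1), and its initial state vanishes for large $x$. Iterating Duhamel's formula shows that it tends to $0$ as $x\to+\infty$, for each $t$. Thus $\liminf_{x\to+\infty}U(t,x)\ge\bar U(t)$, and (1.6) follows. ∎
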